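\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\emph{#1}}\ }
\DeclareMathOperator{\inr}{inr}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Monotonicity of profiles in every dimension]{Monotonicity of total isoperimetric profiles\\ along parallel bodies in every dimension}
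\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fattah, Ftouhi and Saracco proved that the total isoperimetric profile decreases along the parallel bodies of a planar convex body, rescaled to constant area. We extend this theorem, with its equality cases, to every dimension. Along outer parallel bodies, the quantity to keep fixed is the second intrinsic volume, which is the area in the plane and half the perimeter in space; the same rescaling rate works for inner ones. The index two is sharp: an explicit body shows that monotonicity fails, already for the Cheeger constant, when any higher intrinsic volume is kept fixed. In particular, the volume-preserving statement is false in every dimension \(N\ge3\). We prove that it becomes true after an explicit time.
\end{abstract}

\maketitle

\section{Introduction}

Fix \(N\ge2\) and a convex body \(K\subset\R^N\), with support function \(\sigma_K\) and inradius \(r_0=\inr(K)\). For \(t>-r_0\), its \emph{parallel body} is
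\begin{equation}\label{eq:parallel}
K_t=\{\,x\in\R^N: x\cdot\nu\le\sigma_K(\nu)+t\ \text{ for all }\nu\in\mathbb S^{N-1}\,\}.
\end{equation}
If \(B\) is the closed unit ball, this is the Minkowski sum \(K+tB\) for \(t\ge0\), and the set of centers of the balls of radius \(|t|\) inside \(K\) for \(t<0\). We study how the \emph{total isoperimetric profile}
\[
J(v;L)=\inf\{\,\Per(E):E\subset L,\ |E|=v\,\},\qquad v\in[0,|L|],
\]
changes when \(L\) runs through rescaled copies of the \(K_t\). The perimeter is measured in all of \(\R^N\).

The usual rescaling is the volume-preserving one,
\[
\widetilde K_t=\bigl(|K|/|K_t|\bigr)^{1/N}K_t .
\]
In every dimension, the inradius of \(\widetilde K_t\) increases~\cite{Mat78} and its perimeter decreases~\cite{DL19,RS22}; see~\cite{Cra21,HS22} for anisotropic versions and other quermassintegrals. In the plane, Ftouhi~\cite{Fto25} showed that the Cheeger constant decreases too. Fattah, Ftouhi and Saracco~\cite[Thm.~3.3]{FFS26} then proved, again for \(N=2\), that \(t\mapsto J(v;\widetilde K_t)\) is non-increasing for every \(v\), and found the equality cases. Both proofs use the explicit description of planar minimizers as unions of discs, see~\cite{LS22,SZ97}. The case \(N\ge3\) is left open in~\cite{FFS26}.

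\smallskip
Our first aim is to remove the restriction on the dimension. Let \(U_j(L)\) be the mixed volume of \(j\) copies of \(L\) and \(N-j\) copies of \(B\), a multiple of the \(j\)-th intrinsic volume. The area of a planar body can be read as \(U_N\) or as \(U_2\), and it is the second reading that extends. We set
\begin{equation}\label{eq:hat}
\widehat K_t=\exp\Bigl(-\int_0^t\frac{U_1(K_\tau)}{U_2(K_\tau)}\dd\tau\Bigr)K_t,\qquad t>-r_0 .
\end{equation}
For \(t\ge0\) this is
\[
\widehat K_t=\bigl(U_2(K)/U_2(K_t)\bigr)^{1/2}K_t ,
\]
so in \(\R^3\) it is the perimeter-preserving rescaling. For \(N=2\), one has \(\widehat K_t=\widetilde K_t\) for all \(t>-r_0\). Our main result, Theorem~\ref{thm:main}, states that
\[
J(v;\widehat K_t)\le J(v;\widehat K_s),\qquad t>s>-r_0,\quad v\in[0,|\widehat K_s|],
\]
for every convex body in every dimension, and determines when equality holds. Its case \(N=2\) is \cite[Thm.~3.3]{FFS26}. The monotonicity of all \(p\)-Cheeger constants follows, see Corollary~\ref{cor:cheeger}, which extends the theorem of~\cite{Fto25}.

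No formula for minimizers is available when \(N\ge3\). We instead deform a convex minimizer \(E\) through Minkowski combinations of \(E\), the ball and the container, and estimate the change of perimeter by the Alexandrov--Fenchel inequality. The competitor \(E+\eps B\) was used in~\cite{Fto25} to differentiate the Cheeger constant; adding a multiple of the container is what gives the sign here.

The deformation needs a convex minimizer to start from. Its existence is known in the plane~\cite{SZ97} and for volumes above that of the Cheeger set~\cite{AC09,ACC05}; see~\cite{BDG26} for recent work on the related problem with a convex potential. We need it for all volumes, so we include a proof. It serves only as a tool, and we claim no priority for it.

\smallskip
Our second aim is to settle the volume-preserving question itself. Theorem~\ref{thm:counter} gives, for each \(N\ge3\), a body whose Cheeger constant and profile \emph{increase} for small \(t>0\) when any of \(U_3,\dots,U_N\) is kept fixed. Thus keeping \(U_j\) fixed makes the profile monotone along the outer parallel bodies of every convex body if and only if \(j\le2\). For the same body and \(t<0\), no rescaling by a strictly increasing homogeneous functional works, which is the reason for the integral in~\eqref{eq:hat}. On the positive side, \(J(v;\widetilde K_t)\) is non-increasing once \(t\) exceeds \((N-1)/2\) times the mean width of \(K\), see Theorem~\ref{thm:late}.

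\smallskip
Section~\ref{sec:prelim} collects the facts on mixed volumes and profiles that we use. Section~\ref{sec:mono} contains the monotonicity theorem and its consequences, and Section~\ref{sec:volume} treats the volume-preserving flow. The reduction to convex competitors, which is independent of the rest, is in Section~\ref{sec:nonconvex}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notation}
Convex bodies are compact and have non-empty interior. We write \(V\) for the mixed volume and \(L[j]\) for \(j\) copies of \(L\), and we set
\[
U_j(L)=V(L[j],B[N-j]),\qquad \ell_j(L)=\frac{U_j(L)}{U_{j-1}(L)} .
\]
Each \(\ell_j\) scales as a length. In particular, \(\ell_N(L)=N|L|/\Per(L)\), and \(\ell_1(L)\) is half the mean width. For \(p\ge(N-1)/N\), the \(p\)-Cheeger constant is
\[
h_p(L)=\inf\{\,J(v;L)/v^p:0<v\le|L|\,\}.
\]
The body \(L\) is \emph{calibrable} if \(h_1(L)=\Per(L)/|L|\).

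A \emph{tangential body} is a convex body containing a ball which touches the supporting hyperplanes at all regular boundary points. Its inner parallel bodies are its dilates about the center of that ball. A \emph{cap body} is a convex body which is the convex hull of a ball and of at most countably many points, such that the segment joining any two of these points meets the ball. Cap bodies are tangential, and the two classes coincide in the plane; see~\cite[Sect.~2.2]{Sch14}.

\subsection{Preliminaries}
Mixed volumes are continuous, Minkowski linear and monotone in each argument. They satisfy the Alexandrov--Fenchel inequality~\cite[Thm.~7.3.1]{Sch14}
\begin{equation}\label{eq:AF}
V(X,Y,C_3,\dots,C_N)^2\ge V(X,X,C_3,\dots,C_N)\,V(Y,Y,C_3,\dots,C_N).
\end{equation}
Hence
\begin{equation}\label{eq:chain}
\inr(L)\le\ell_N(L)\le\dots\le\ell_2(L)\le\ell_1(L).
\end{equation}
We use two classical equality statements, due to Favard and to Bol, see \cite[Thms.~7.6.17 and~7.6.19]{Sch14}.

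\begin{theorem}\label{thm:FB}
Let \(L,E,C\subset\R^N\) be convex bodies.
\begin{enumerate}[label=(\roman*)]
\item One has \(\ell_N(L)=\inr(L)\) if and only if \(L\) is tangential, and \(\ell_2(L)=\inr(L)\) if and only if \(L\) is a cap body.
\item If \(V(C,E[N-1])^2=|E|\,V(C[2],E[N-2])\), then \(cE\) contains a translate of \(C\), where \(c=V(C,E[N-1])/|E|\).
\end{enumerate}
\end{theorem}

Taking \(C=B\) in (ii), we get
\begin{equation}\label{eq:Bol-ball}
\ell_N(L)=\ell_{N-1}(L)\quad\Longrightarrow\quad\ell_N(L)=\inr(L).
\end{equation}

By~\eqref{eq:parallel}, for \(t>s>-r_0\) we have \(\inr(K_t)=r_0+t\), \(K_s=(K_t)_{s-t}\), and
\begin{equation}\label{eq:inclusion}
K_s+(t-s)B\subset K_t .
\end{equation}
The map \(t\mapsto K_t\) is continuous in the Hausdorff metric, and
\begin{equation}\label{eq:derivative}
\frac{\mathrm d}{\mathrm dt}\log U_j(K_t)=\frac{j}{\ell_j(K_t)} .
\end{equation}
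This holds on \([0,+\infty)\) for every \(j\) by Steiner's formula, and on \((-r_0,+\infty)\) for \(j=N\) by the coarea formula. It gives the descriptions of \(\widehat K_t\) that follow~\eqref{eq:hat}.

The next statement is proved in Section~\ref{sec:nonconvex}.

\begin{proposition}\label{prop:convex}
For every convex body \(L\subset\R^N\) and every \(v\in(0,|L|]\), some convex body attains \(J(v;L)\).
\end{proposition}

\begin{lemma}[Dependence on the volume and on the body]\label{lem:profile}
The map \((v,L)\mapsto J(v;L)\) is lower semicontinuous, and it is non-decreasing in \(v\). Moreover, for \(0<w<v<|L|\),
\begin{equation}\label{eq:lipschitz}
J(v;L)-J(w;L)\le(N-1)\Per(L)\,\frac{v^{1/N}-w^{1/N}}{|L|^{1/N}-v^{1/N}} .
\end{equation}
\end{lemma}

\begin{proof}
Semicontinuity follows from Blaschke's selection theorem applied to convex minimizers, and monotonicity from shrinking a minimizer. Let \(E\) be a convex minimizer of volume \(w\), and choose \(\theta\in(0,1)\) so that \(E'=(1-\theta)E+\theta L\) has volume \(v\). By the Brunn--Minkowski inequality, \(\theta\) is at most the fraction in~\eqref{eq:lipschitz}. Expanding in mixed volumes and using \(E\subset L\),
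\[
\Per(E')\le\Per(E)+\bigl(1-(1-\theta)^{N-1}\bigr)\Per(L)\le\Per(E)+(N-1)\theta\Per(L).\qedhere
\]
\end{proof}

\section{Monotonicity of the total profile}\label{sec:mono}

\subsection{Proof of the monotonicity theorem}
To first order, a rescaled flow of parallel bodies moves \(L\) to \((1-\eps)L+\eps\lambda B\), where the length \(\lambda\) depends on the rescaling. The key lemma carries a convex subset of \(L\) along this motion.

\begin{lemma}[Deformation of convex subsets]\label{lem:key}
Let \(E\subsetneq L\) be convex bodies with \(0\in L\), and let \(\lambda\ge\min\{\ell_2(L),\ell_N(E)\}\). There are \(\gamma\ge0\) and, for small \(\eps>0\), convex bodies \(E^\eps\subset(1-\eps)L+\eps\lambda B\) such that
\[
|E^\eps|=|E|+O(\eps^2),\qquad\Per(E^\eps)=\Per(E)-\gamma\eps+O(\eps^2).
\]
If \(\gamma=0\), then \(\ell_N(E)=\inr(E)\) or \(\lambda\le\inr(L)\).
\end{lemma}

\begin{proof}
Let \(Q(X,Y)=V(X,Y,E[N-2])\), extended bilinearly to formal differences of convex bodies. For \(\alpha\ge1\) and \(\beta\ge0\) to be chosen, put
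\[
C=\lambda B+\beta L,\qquad c=\alpha+\beta,\qquad d=C-cE,\qquad E^\eps=(1-c\eps)E+\eps C .
\]
Then \(E^\eps\subset(1-\alpha\eps)L+\eps\lambda B\subset(1-\eps)L+\eps\lambda B\), and
\begin{align*}
|E^\eps|&=|E|+N\,Q(d,E)\,\eps+O(\eps^2),\\
\Per(E^\eps)&=\Per(E)+N(N-1)\,Q(d,B)\,\eps+O(\eps^2).
\end{align*}
We claim that \(\alpha\) and \(\beta\) can be chosen so that
\begin{equation}\label{eq:choice}
Q(d,E)=0\qquad\text{and}\qquad\beta\,Q(d,L)\ge0 .
\end{equation}
Note that \(\ell_N(E)=Q(E,E)/Q(B,E)\).

\step{Case (i): \(\lambda\ge\ell_N(E)\).}
It is enough to take \(\beta=0\) and \(\alpha=\lambda/\ell_N(E)\).

\step{Case (ii): \(\lambda<\ell_N(E)\).}
Here \(\lambda\ge\ell_2(L)\). Minkowski's first inequality gives \(Q(L,E)\ge|L|^{1/N}|E|^{1-1/N}>Q(E,E)\). So we may take
\[
\alpha=1,\qquad\beta=\frac{Q(E,E)-\lambda Q(B,E)}{Q(L,E)-Q(E,E)}>0,
\]
and then \(Q(d,E)=0\). By~\eqref{eq:AF}, the sequence \(b_k=V(L,E[k],B[N-1-k])\), \(0\le k\le N-1\), is log-concave. Together with \(E\subset L\), this yields
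\[
\frac{Q(E,L)}{Q(B,L)}=\frac{b_{N-1}}{b_{N-2}}\le\frac{b_1}{b_0}=\frac{V(L,E,B[N-2])}{U_1(L)}\le\frac{U_2(L)}{U_1(L)}\le\lambda .
\]
Therefore
\[
Q(d,L)=\bigl(\lambda Q(B,L)-Q(E,L)\bigr)+\beta\bigl(Q(L,L)-Q(E,L)\bigr)\ge0,
\]
and~\eqref{eq:choice} holds.

\smallskip
In both cases \(c=Q(C,E)/Q(E,E)\). By~\eqref{eq:choice} and~\eqref{eq:AF},
\begin{equation}\label{eq:sign}
\lambda Q(d,B)\le Q(d,C)=Q(C,C)-\frac{Q(C,E)^2}{Q(E,E)}\le0 .
\end{equation}
Thus \(\gamma=-N(N-1)Q(d,B)\ge0\).

If \(\gamma=0\), equality holds throughout~\eqref{eq:sign}, so \(cE\) contains a translate of \(C\) by Theorem~\ref{thm:FB}(ii). In Case~(i), this says \(\inr(E)\ge\lambda/\alpha=\ell_N(E)\), which is an equality by~\eqref{eq:chain}. In Case~(ii), \((1+\beta)L\) contains a translate of \(\lambda B+\beta L\). Subtracting \(\beta\sigma_L\) from the support functions, we see that \(L\) contains a translate of \(\lambda B\).
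\end{proof}

For a minimizer, the first equality case occurs only for balls.

\begin{lemma}[Tangential minimizers]\label{lem:tangential}
Let \(E\) be a convex body attaining \(J(v;L)\), with \(0<v<|L|\). If \(\ell_N(E)=\inr(E)\), then \(E\) is a ball.
\end{lemma}

\begin{proof}
After a translation and a dilation, \(B\subset E\) and \(\Per(E)=N|E|\). For \(\theta\in[0,1/2]\), let \(E^\theta=(1-\theta)E+\theta B\subset E\) and \(m(\theta)=|E|-|E^\theta|\ge0\). Since \((1-\theta)(\sigma_E-\sigma_B)=\sigma_{E^\theta}-\sigma_B\), differentiating the volume gives
\[
(1-\theta)m'(\theta)=N|E^\theta|-\Per(E^\theta)\le\Per(E)-\Per(E^\theta)\le J(v;L)-J(v-m(\theta);L).
\]
By~\eqref{eq:lipschitz}, the last term is at most a constant times \(m(\theta)\). As \(m(0)=0\), Gronwall's lemma gives \(m\equiv0\). Hence \(E^{1/2}=E\), that is, \(E=B\).
\end{proof}

We now integrate in time. We allow a general rescaling rate, which will be used again in Section~\ref{sec:volume}.

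\begin{proposition}[Admissible rescalings]\label{prop:rate}
Let \(K\subset\R^N\) be a convex body and let \(t>s>-r_0\). Let \(\lambda\) be a continuous function on \([s,t]\) with
\[
\lambda(\tau)\ge\min\{\ell_2(K_\tau),\,N/h_1(K_\tau)\},
\]
let \(\delta>0\) solve \(\delta'=-\delta/\lambda\), and set \(L^\tau=\delta(\tau)K_\tau\). Then \(|L^\tau|\) is non-decreasing and, for every \(v\in[0,|L^s|]\), the map \(\tau\mapsto J(v;L^\tau)\) is non-increasing. If in addition
\begin{equation}\label{eq:strict}
\lambda(t)>\inr(K_t)\qquad\text{and}\qquad|B|\inr(L^s)^N<v<|L^t|,
\end{equation}
then \(J(v;L^t)<J(v;L^s)\).
\end{proposition}

\begin{proof}
We place the origin at the center of an inball of \(K\), so that it is interior to every \(K_\tau\). By~\eqref{eq:chain} and the definition of \(h_1\), we have \(\lambda(\tau)\ge\ell_N(K_\tau)\). Hence, by~\eqref{eq:derivative},
\begin{equation}\label{eq:volume}
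\frac{\mathrm d}{\mathrm d\tau}\log|L^\tau|=\frac N{\ell_N(K_\tau)}-\frac N{\lambda(\tau)}\ge0 .
\end{equation}

\step{Step (i): The right derivative.}
Fix \(\tau\in[s,t)\) and \(0<v<|L^\tau|\). Write \(L=L^\tau\) and \(\mu=\delta(\tau)\lambda(\tau)\), and let \(E\) be a convex body attaining \(J(v;L)\). Since \(\ell_N(E)\le N/h_1(L)\), Lemma~\ref{lem:key} applies with the length \(\mu\), and provides \(E^\eps\) and \(\gamma\).

Let \(\tau_\eps=\tau+\eps\lambda(\tau)\). By~\eqref{eq:inclusion},
\[
L^{\tau_\eps}\supset\frac{\delta(\tau_\eps)}{\delta(\tau)}(L+\eps\mu B)=\bigl(1-\eps+o(\eps)\bigr)(L+\eps\mu B).
\]
Since \(\inr(L)B\subset L\), we also have
\[
E^\eps\subset(1-\eps)(L+\eps\mu B)+\eps^2\mu B\subset\bigl(1-\eps+O(\eps^2)\bigr)(L+\eps\mu B).
\]
So \(L^{\tau_\eps}\) contains a dilate of \(E^\eps\) of ratio \(1+o(\eps)\). This set has volume \(v+o(\eps)\) and perimeter \(\Per(E)-\gamma\eps+o(\eps)\). By Lemma~\ref{lem:profile}, restoring the volume \(v\) costs \(o(\eps)\). Thus
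\begin{equation}\label{eq:dini}
J(v;L^{\tau_\eps})\le J(v;L^\tau)-\gamma\eps+o(\eps).
\end{equation}

\step{Step (ii): Monotonicity.}
Let \(0<v<|L^s|\) and \(\eta>0\). The set of \(\tau\in[s,t]\) with \(J(v;L^\tau)\le J(v;L^s)+\eta(\tau-s)\) is closed by lower semicontinuity, and its maximum is \(t\) by~\eqref{eq:dini}. Letting \(\eta\to0\), we get \(J(v;L^t)\le J(v;L^s)\). For \(v=|L^s|\), Lemma~\ref{lem:profile} gives
\[
J(v;L^t)\le\liminf_{w\uparrow v}J(w;L^t)\le\liminf_{w\uparrow v}J(w;L^s)\le J(v;L^s).
\]
The case \(v=0\) is trivial, and the same argument applies on every subinterval of \([s,t]\).

\step{Step (iii): Strictness.}
Assume~\eqref{eq:strict}, and suppose that \(J(v;L^\tau)\) is constant on \([s,t]\). No ball of volume \(v\) fits in \(L^s\), so this constant exceeds the perimeter of such a ball. Choose \(\tau<t\) so close to \(t\) that \(v<|L^\tau|\) and \(\lambda(\tau)>\inr(K_\tau)\). In Step~(i) we then have \(\mu>\inr(L)\). Moreover \(E\) is not a ball, so \(\ell_N(E)>\inr(E)\) by Lemma~\ref{lem:tangential}. Hence \(\gamma>0\), and~\eqref{eq:dini} contradicts constancy.
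\end{proof}

\begin{theorem}[Monotonicity in every dimension]\label{thm:main}
Let \(N\ge2\), let \(K\subset\R^N\) be a convex body, and let \(t>s>-r_0\). Then \(|\widehat K_t|\ge|\widehat K_s|\) and
\[
J(v;\widehat K_t)\le J(v;\widehat K_s),\qquad\forall v\in[0,|\widehat K_s|].
\]
If \(K_t\) is a cap body, then \(\widehat K_t\) is a translate of \(\widehat K_s\), and equality holds for all \(v\). Otherwise, the inequality is strict if and only if \(v>|B|\inr(\widehat K_s)^N\).
\end{theorem}

\begin{proof}
The two inequalities follow from Proposition~\ref{prop:rate} with \(\lambda(\tau)=\ell_2(K_\tau)\).

Suppose that \(K_t\) is a cap body. For \(\tau\le t\), the body \(K_\tau\) is a translate of \(\frac{r_0+\tau}{r_0+t}K_t\), and \(\ell_2(K_\tau)=r_0+\tau\) by Theorem~\ref{thm:FB}(i). The factor in~\eqref{eq:hat} is then proportional to \(1/(r_0+\tau)\) on \([s,t]\), so \(\widehat K_s\) is a translate of \(\widehat K_t\).

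Suppose now that \(K_t\) is not a cap body, so that \(\ell_2(K_t)>\inr(K_t)\). If \(v\le|B|\inr(\widehat K_s)^N\), then \(J(v;\widehat K_s)\) is the perimeter of a ball of volume \(v\), and the isoperimetric inequality forces equality. For larger \(v\), Proposition~\ref{prop:rate} gives strict inequality, except possibly when \(v=|\widehat K_s|=|\widehat K_t|\).

In this last case, \eqref{eq:volume} gives \(\ell_N(K_t)=\ell_2(K_t)\). If \(N\ge3\), then~\eqref{eq:chain} and~\eqref{eq:Bol-ball} yield \(\ell_2(K_t)=\inr(K_t)\), a contradiction. If \(N=2\), the claim reads \(\Per(\widetilde K_t)<\Per(\widetilde K_s)\). This holds whenever \(K_t\) is not tangential, by~\cite[Thm.~1.1]{RS22}.
\end{proof}

\subsection{Consequences of the monotonicity}

\begin{corollary}[Cheeger constants]\label{cor:cheeger}
Let \(K\subset\R^N\) be a convex body, \(t>s>-r_0\) and \(p\ge(N-1)/N\). Then \(h_p(\widehat K_t)\le h_p(\widehat K_s)\). The inequality is strict if and only if \(p>(N-1)/N\) and \(K_t\) is not a cap body.
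\end{corollary}

\begin{proof}
The inequality follows from Theorem~\ref{thm:main}. It is an equality for cap bodies, and also for \(p=(N-1)/N\), where \(h_p\) is the isoperimetric constant.

In the remaining case \(L=\widehat K_s\) is not a ball. Indeed, if \(K_s\) were a ball, every constraint in~\eqref{eq:parallel} would be active, and all parallel bodies of \(K\) would be balls. By Lemma~\ref{lem:profile}, and since \(J(v;L)/v^p\to+\infty\) as \(v\to0\), the infimum defining \(h_p(L)\) is attained at some \(v\). If \(E\subset L\) is a ball of radius \(r\), the logarithmic derivative of \(\Per/|\cdot|^p\) along \((1-\eps)E+\eps L\) at \(\eps=0\) is
\[
(N-1-pN)\bigl(\ell_1(L)/r-1\bigr)<0 .
\]
So no ball is optimal, and \(v>|B|\inr(L)^N\). The strict inequality in Theorem~\ref{thm:main} concludes the proof.
\end{proof}

For instance, if \(K\subset\R^3\) is not a ball, then \(\Per(K_t)^{1/2}h_1(K_t)\) is strictly decreasing on \([0,+\infty)\).

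\begin{corollary}[Fixed mean width]\label{cor:width}
The profile of \(K_t/U_1(K_t)\) is non-increasing in \(t\ge0\).
\end{corollary}

\begin{proof}
By~\eqref{eq:chain} and~\eqref{eq:derivative}, Proposition~\ref{prop:rate} applies with \(\lambda(\tau)=\ell_1(K_\tau)\).
\end{proof}

For \(h_1\) in place of the profile, this weaker statement also follows from the Brunn--Minkowski inequality for the Cheeger constant recalled in~\cite{Fto25}.

\section{The volume-preserving flow}\label{sec:volume}

\subsection{Failure of monotonicity}
Let \(N\ge3\) and write \(x=(x',x'')\in\R^2\times\R^{N-2}\). Set \(a=8N\), let \(D=\{|x'|\le a,\ x''=0\}\), and let \(T\) be the convex hull of \(B\cup D\). Thus
\[
\sigma_T(\nu)=\max\{1,a|\nu'|\},\qquad\nu\in\mathbb S^{N-1}.
\]
Let \(C\) be the Cheeger set of \(T\), which is a convex body~\cite{AC09}. We show that \(C\) misses part of the inball of \(T\). This part can then be cut away without changing the Cheeger constant.

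\begin{lemma}\label{lem:miss}
One has \(\max_{x\in C}|x''|<1\).
\end{lemma}

\begin{proof}
The set \(\frac1{2N}D+(1-\frac1{2N})B\subset T\) contains the cylinder \(\{|x'|\le4,\ |x''|\le1-\frac1{2N}\}\). Testing with it,
\[
h_1(T)\le\frac12+(N-2)\frac{2N}{2N-1}<N-1 .
\]
Fix \(\kappa>0\) with \(h_1(T)<(N-1)/(1+\kappa)\).

If the claim fails, \(C\) contains a unit vector \(e\) with \(e'=0\). Since \(\sigma_T=1\) near \(e\) on the sphere, \(T\) coincides with \(B\) near \(e\). On \(B\), the function \(\varrho(x)=|x+\kappa e|\) attains its maximum \(1+\kappa\) only at \(e\). For small \(\eta>0\), the set \(G=\{x\in C\cap B:\varrho(x)>1+\kappa-\eta\}\) therefore has positive volume and lies in a small neighborhood of \(e\). It is bounded by a part of \(\partial C\) and a part of a level set of \(\varrho\). The divergence theorem for the unit field \(\nabla\varrho\) gives, for a.e.\ such \(\eta\),
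\[
\Per(C)-\Per(C\setminus G)\ge\int_G\Delta\varrho\ge\frac{N-1}{1+\kappa}|G|>h_1(T)|G| .
\]
Hence \(\Per(C\setminus G)<h_1(T)|C\setminus G|\), which is impossible.
\end{proof}

Fix \(b\) with \(\max_C|x''|<b<1\), and let
\begin{equation}\label{eq:body}
K=T\cap\{|x''|\le b\}.
\end{equation}
Then \(C\subsetneq K\subset T\). So \(h_1(K)=h_1(T)\), and \(J(|C|;K)=h_1(T)|C|\).

\begin{theorem}[Sharpness of the rescaling]\label{thm:counter}
Let \(N\ge3\) and let \(K\) be as in~\eqref{eq:body}. There is \(t_0>0\) with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For \(3\le j\le N\) and \(0<t<t_0\), the body \(L=(U_j(K)/U_j(K_t))^{1/j}K_t\) has volume larger than \(|C|\), and
\[
h_1(L)>h_1(K),\qquad J(|C|;L)>J(|C|;K).
\]
In particular, this holds for \(L=\widetilde K_t\).
\item Let \(\mathcal F\) be a positive, \(1\)-homogeneous functional on convex bodies which is strictly increasing under inclusion. Then the Cheeger constant of \(K_t/\mathcal F(K_t)\) is strictly increasing on \((-t_0,0]\). Hence the profile of these bodies fails to be non-increasing.
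\end{enumerate}
\end{theorem}

\begin{proof}
Let \(\omega=\{\nu\in\mathbb S^{N-1}:a|\nu'|>1\}\). Since \(D\subset K\subset T\), both \(K\) and \(T\) have support function \(a|\nu'|\) on \(\omega\). For either body, a vector \(\nu\in\omega\) is thus normal only at the point \((a\nu'/|\nu'|,0)\). The normal cone there contains a neighborhood of \(\nu\) in the \((N-1)\)-dimensional space \(\R\nu'\times\R^{N-2}\). In particular, \(T\) is tangential to \(B\).

\step{Proof of (i).}
We first show that \(\ell_3(K)<1\). In terms of the second area measure of \(K\),
\[
U_3(K)-U_2(K)=\frac1N\int_{\mathbb S^{N-1}}(\sigma_K-1)\dd S_2(K,\cdot).
\]
By~\cite[Thm.~4.5.3]{Sch14}, the support of \(S_2(K,\cdot)\) is the closure of the set of unit vectors which are not a sum of \(N-1\) linearly independent normals at one boundary point. It therefore misses the open set \(\omega\), and so \(\sigma_K\le\sigma_T=1\) on it. It contains every \(\nu\) with \(\nu'=0\), because such a \(\nu\) is the normal at the regular point \(b\nu\), and there \(\sigma_K(\nu)=b<1\). So the integral is negative. By~\eqref{eq:chain}, \(\ell_j(K)<1\) for all \(j\ge3\).

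For \(t\ge0\) we have \(K_t\subset T+tB\subset(1+t)T\). Hence \(L\subset g(t)T\), where
\[
g(t)=(1+t)\bigl(U_j(K)/U_j(K_t)\bigr)^{1/j}.
\]
Here \(g(0)=1\), and \(g'(0)=1-1/\ell_j(K)<0\) by~\eqref{eq:derivative}. For small \(t>0\) we get \(h_1(L)\ge h_1(T)/g(t)>h_1(K)\). Also \(|L|>|C|\) by continuity, and
\[
J(|C|;L)\ge h_1(L)|C|>h_1(K)|C|=J(|C|;K).
\]

\step{Proof of (ii).}
Since \(T\) is tangential to \(B\), for \(-b<t\le0\) we have
\[
\frac{K_t}{1+t}=T\cap\Bigl\{|x''|\le\frac{b+t}{1+t}\Bigr\}.
\]
As \(b<1\), these bodies strictly increase with \(t\). For \(t\) near \(0\) they contain \(C\), so their Cheeger constant is \(h_1(T)\). Thus
\[
h_1\bigl(K_t/\mathcal F(K_t)\bigr)=h_1(T)\,\mathcal F\bigl(K_t/(1+t)\bigr)
\]
is strictly increasing.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main}, Corollary~\ref{cor:width} and Theorem~\ref{thm:counter}(i) give the criterion \(j\le2\) stated in the introduction. We do not claim that \(U_2\) is optimal among functionals other than intrinsic volumes. For fixed \(t\), the inequality \(h_1(\widetilde K_t)>h_1(K)\) survives small Hausdorff perturbations of \(K\). So smoothness and strict convexity do not restore the volume-preserving statement.
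\end{remark}

\subsection{Monotonicity for large times}
In the plane, \(K_t\) becomes calibrable in finite time~\cite{FFS26}. The same happens in every dimension, and from then on the volume-preserving rescaling is admissible.

\begin{theorem}\label{thm:late}
Let \(K\subset\R^N\) be a convex body and let \(t>s\ge(N-1)\ell_1(K)\). Then
\[
J(v;\widetilde K_t)\le J(v;\widetilde K_s),\qquad\forall v\in[0,|K|].
\]
If \(K\) is not a ball, the inequality is strict if and only if \(v>|B|\inr(\widetilde K_s)^N\).
\end{theorem}

\begin{proof}
By~\cite{ACC05}, a convex body \(L\) of class \(\mathrm C^{1,1}\) is calibrable if the sum of its principal curvatures is a.e.\ at most \(\Per(L)/|L|\). For \(\tau>0\), the body \(K_\tau\) is of class \(\mathrm C^{1,1}\), with principal curvatures at most \(1/\tau\). If \(\tau\ge(N-1)\ell_1(K)\), then~\eqref{eq:chain} gives
\[
\frac{\Per(K_\tau)}{|K_\tau|}\ge\frac N{\ell_1(K_\tau)}=\frac N{\ell_1(K)+\tau}\ge\frac{N-1}\tau .
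\]
Hence \(\ell_N(K_\tau)=N/h_1(K_\tau)\). Proposition~\ref{prop:rate} with \(\lambda(\tau)=\ell_N(K_\tau)\) now gives the inequality. It is an equality for \(v\le|B|\inr(\widetilde K_s)^N\), by the isoperimetric inequality.

Let \(K\) not be a ball. A tangential body of class \(\mathrm C^1\) is a ball, so \(\ell_N(K_\tau)>\inr(K_\tau)\) for \(\tau>0\). Proposition~\ref{prop:rate} then gives strictness for the remaining \(v<|K|\). For \(v=|K|\), we use~\eqref{eq:derivative}, \eqref{eq:chain} and~\eqref{eq:Bol-ball}:
\[
\frac{\mathrm d}{\mathrm d\tau}\log\Per(\widetilde K_\tau)=\frac{N-1}{\ell_{N-1}(K_\tau)}-\frac{N-1}{\ell_N(K_\tau)}<0 .\qedhere
\]
\end{proof}

\section{Non-convex competitors}\label{sec:nonconvex}

It remains to prove Proposition~\ref{prop:convex}. We replace a mollified competitor by a sublevel set of a convex function. This function solves a variational problem of the kind used for log-concave projections~\cite{DSS11}. The perimeter estimate combines Gromov's transport proof of the isoperimetric inequality, in the form used for convex cones in~\cite{FI13}, with the weak continuity of Hessian measures~\cite{CH00}, which we express in Minty's parametrization~\cite{AA99}.

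\begin{lemma}\label{lem:replace}
Let \(u\in\mathrm C_c^\infty(\R^N;[0,1])\) have integral \(v>0\), let \(R_0=(v/|B|)^{1/N}\), and let \(\Lambda>0\). There is a convex body \(F\) of volume \(v\) such that
\begin{equation}\label{eq:per-F}
\Per(F)\le\int|\nabla u|+\frac N{R_0}\int\bigl(u-u^{1+1/N}\bigr)
\end{equation}
and, for every convex body \(A\) containing the support of \(u\),
\begin{equation}\label{eq:dist-F}
\Lambda\int_F\dist(x,A)\dd x\le\frac12\int|x|^2u\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Let \(\mathcal C\) be the set of convex \(\Lambda\)-Lipschitz functions on \(\R^N\), with the topology of locally uniform convergence. To \(\varphi\in\mathcal C\) we associate
\[
\psi=\varphi+\tfrac12|x|^2,\qquad F=\{\psi\le0\},\qquad\Phi(\varphi)=\int u\psi+\int\max\{-\psi,0\}.
\]

\step{Step (i): Choice of \(F\).}
Let \(\mathcal C_m\) consist of the maxima of at most \(m\) affine functions with slopes in \(\Lambda B\). These sets are closed, and their union is dense in \(\mathcal C\). The functional \(\Phi\) is continuous and tends to \(+\infty\) as \(|\varphi(0)|\to\infty\). Hence it has a minimizer \(\varphi_m\) on \(\mathcal C_m\). Write
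\[
\psi_m=\max_i\psi^i,\qquad\psi^i(x)=\tfrac12|x+p_i|^2-c_i,\qquad D_i=\{\psi_m=\psi^i\},
\]
with distinct \(p_i\). The \(D_i\) are convex polyhedra which tile \(\R^N\). Differentiating \(\Phi\) with respect to \(c_i\) gives
\begin{equation}\label{eq:balance}
\int_{D_i}u=|F_m\cap D_i| .
\end{equation}
So \(|F_m|=v\), and each \(B_i=\{\psi^i\le0\}\supset F_m\) is a ball with center \(-p_i\) and radius \(R_i\ge R_0\).

Suppose that \(B_i\subset B_j\) with \(i\ne j\). The affine function \(\psi^i-\psi^j\) is non-negative on \(\partial B_i\), hence on \(B_i\). Deleting \(\psi^j\) then changes neither \(F_m\) nor \(\psi_m|_{F_m}\), and does not increase \(\Phi\). We may thus assume that no \(B_i\) contains another. Then any two of the spheres \(\partial B_i\) meet.

Along a subsequence, \(\varphi_m\) converges to a minimizer of \(\Phi\) on \(\mathcal C\). From now on \(\varphi\), \(\psi\) and \(F\) refer to this limit. Since \(\mathcal C\) is convex and \(\{\psi=0\}\) is negligible,
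\begin{equation}\label{eq:optimal}
\int(u-1_F)(f-\varphi)\ge0,\qquad\forall f\in\mathcal C .
\end{equation}
Taking \(f=\varphi\pm1\) gives \(|F|=v\). Taking \(f=\Lambda\dist(\cdot,A)\) and using \((u-1_F)\psi\ge0\), we get
\[
\Lambda\int_F\dist(x,A)\dd x\le-\int(u-1_F)\varphi\le\frac12\int(u-1_F)|x|^2\dd x,
\]
which implies~\eqref{eq:dist-F}.

\step{Step (ii): A vector field and an upper bound.}
For \(p\) in the range of \(\partial\varphi\), let \(R(p)^2=|p|^2+2\varphi^*(p)\), where \(\varphi^*\) is the Legendre transform. Young's inequality reads
\begin{equation}\label{eq:young}
2\psi(y)\ge|y+p|^2-R(p)^2,\quad\text{with equality if and only if }p\in\partial\varphi(y).
\end{equation}
Thus \(F\) lies in a ball of radius \(R(p)\), and \(R(p)\ge R_0\). Define, almost everywhere,
\[
Z=\frac{x+\nabla\varphi}{R(\nabla\varphi)}=\frac{\nabla\psi}{\sqrt{|\nabla\psi|^2-2\psi}} .
\]
The field \(Z_m\) built in the same way from \(\varphi_m\) equals \((x+p_i)/R_i\) on \(D_i\).

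Fix a cell \(D_i\) for which~\eqref{eq:balance} is not zero. By the Brenier--McCann theorem \cite[Thms.~2.12 and~4.8]{Vil03}, there is a convex function \(g\) on \(\R^N\), with gradient in the convex set \(F_m\cap D_i\), such that \(\det D^2g=u\) a.e.\ in \(D_i\cap\{u>0\}\). By the arithmetic-geometric mean inequality, \(\Delta g\ge Nu^{1/N}1_{D_i}\) as measures. A mollification \(g_\eps\) still has gradient in \(F_m\cap D_i\). So \(|\nabla g_\eps+p_i|\le R_i\), and the outer normal component of \(\nabla g_\eps-x\) on \(\partial D_i\) is non-positive. Integrating by parts,
\[
\int_{D_i}u(\Delta g_\eps-N)\le-\int_{D_i}\nabla u\cdot(\nabla g_\eps-x)\le R_i\int_{D_i}\bigl(|\nabla u|+\nabla u\cdot Z_m\bigr).
\]
We let \(\eps\to0\), divide by \(R_i\), and sum over \(i\); on the other cells \(u\) vanishes. We then let \(m\to\infty\). Since \(\nabla\varphi_m\to\nabla\varphi\) a.e., dominated convergence gives
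\begin{equation}\label{eq:upper}
-\int\nabla u\cdot Z\le\int|\nabla u|+\frac N{R_0}\int\bigl(u-u^{1+1/N}\bigr).
\end{equation}
In the same way, dividing~\eqref{eq:balance} by \(R_i\) and summing, we obtain
\begin{equation}\label{eq:balance-limit}
\int\frac{u-1_F}{R(\nabla\varphi)}=0 .
\end{equation}

\step{Step (iii): The divergence of \(Z\).}
Every \(\xi\in\R^N\) splits uniquely as \(\xi=X(\xi)+p(\xi)\) with \(p(\xi)\in\partial\varphi(X(\xi))\). The map \(X=\nabla\psi^*\) is \(1\)-Lipschitz. For a.e.\ \(\xi\), we define a symmetric matrix and a number by
\begin{gather*}
H=(\cof DX)(I-DX)=\cof DX-(\det DX)I,\\
q=\frac{\tr H}{R(p)}-\frac{H\xi\cdot\xi}{R(p)^3}.
\end{gather*}
The same definitions apply to all functions in \(\mathcal C\) close to \(\varphi\). For a smooth one, \(H\dd\xi\) is the image of \(D^2\varphi\dd x\) under the change of variables \(\xi=\nabla\psi(x)\).

Along any sequence in \(\mathcal C\) converging to \(\varphi\), the functions \(X\), \(p\) and \(R(p)^2=|\xi|^2-2\psi(X)\) converge locally uniformly. The entries of \(H\) are linear combinations of minors of \(DX\). By the weak continuity of minors, \(H\) and \(q\) converge weakly-\(*\) in \(L^\infty_{\mathrm{loc}}\).

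For smooth \(\varphi\), writing \(R=R(\nabla\varphi)\), one has \(R\nabla R=D^2\varphi\,\nabla\psi\), and so
\[
\operatorname{div}Z=\frac NR+\frac{\Delta\varphi}R-\frac{D^2\varphi\,\nabla\psi\cdot\nabla\psi}{R^3}.
\]
Mollifying our \(\varphi\) and passing to the limit, we find
\begin{equation}\label{eq:div}
-\int\nabla\zeta\cdot Z\dd x=\int\frac{N\zeta}{R(\nabla\varphi)}\dd x+\int\zeta(X)\,q\dd\xi
\end{equation}
for every compactly supported Lipschitz function \(\zeta\).

We claim that \(q\ge0\). By weak convergence, it suffices to check this for \(\varphi_m\). In that case \(DX(\xi)\) is, for a.e.\ \(\xi\), the orthogonal projection onto the direction of the face of the tiling whose relative interior contains \(X(\xi)\). Thus \(H=0\) unless this face has codimension one. If it does, let \(n\) be its unit normal. Then \(H=n\otimes n\), the face lies in a hyperplane \(\{\psi^i=\psi^j\}\), and \(p=\theta p_i+(1-\theta)p_j\) with \(\theta\in[0,1]\). Moreover,
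\[
|y+p|^2-R(p)^2=2\theta\psi^i(y)+2(1-\theta)\psi^j(y),\qquad\forall y\in\R^N.
\]
Take \(y\in\partial B_i\cap\partial B_j\). This point lies in the same hyperplane, and \(|y+p|=R(p)\). Hence \(|n\cdot\xi|=|n\cdot(y+p)|\le R(p)\), which means \(q\ge0\).

\step{Step (iv): A second-order optimality condition.}
Let \(M\) be a smooth field of positive definite matrices on \(\R^N\), constant outside a compact set. Consider
\[
\partial_tf=\tr\bigl(M(\nabla f)D^2f\bigr),\qquad f(\cdot,0)=\varphi .
\]
This uniformly parabolic problem has a continuous solution of linear growth which is smooth for \(t>0\), by the classical theory~\cite[Ch.~VI]{LSU68}. The equation depends only on \(\nabla f\) and \(D^2f\), and is linear in \(D^2f\). It therefore preserves convexity and the Lipschitz constant~\cite{GGIS91}. So \(f_t=f(\cdot,t)\) belongs to \(\mathcal C\), and \(f_t\ge\varphi\).

For \(s>0\), let \(\zeta_s=\min\{1,\max\{-\psi/s,0\}\}\). These functions increase to \(1_{\interior F}\) as \(s\to0\). By~\eqref{eq:optimal}, \(\int(u-\zeta_s)(f_t-\varphi)\ge0\) for all \(t>0\). By the mean value theorem, there are \(t_k\to0\) with
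\[
\int(u-\zeta_s)\tr\bigl(M(\nabla f_{t_k})D^2f_{t_k}\bigr)\dd x\ge0 .
\]
We let \(k\to\infty\), using the weak continuity of \(H\), and then \(s\to0\). This gives
\begin{equation}\label{eq:second}
\int(u-1_{\interior F})(X)\,\tr\bigl(M(p)H\bigr)\dd\xi\ge0 .
\end{equation}
Since \(M\) is arbitrary, the image under \(p\) of the finite matrix-valued measure \((u-1_{\interior F})(X)H\dd\xi\) is positive semidefinite. So~\eqref{eq:second} holds for every bounded Borel field \(M\) of positive semidefinite matrices.

\step{Step (v): Conclusion.}
For \(p\) in the compact set \(\partial\varphi(F)\), choose in a Borel way a point \(y(p)\in F\) with \(p\in\partial\varphi(y(p))\). Let \(z(p)=y(p)+p\). By~\eqref{eq:young}, \(|z(p)|\le R(p)\). Hence
\[
M(p)=\frac I{R(p)}-\frac{z(p)\otimes z(p)}{R(p)^3}\quad\text{on }\partial\varphi(F),\qquad M=0\quad\text{elsewhere},
\]
is admissible in~\eqref{eq:second}.

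Let \(X\) be differentiable at \(\xi\), with \(p=p(\xi)\in\partial\varphi(F)\). The map \(p(\cdot)\) is constant on the segment from \(\xi\) to \(z(p)\). So \(I-DX\), and with it \(H\), annihilates \(z(p)-\xi\). It follows that \(\tr(M(p)H)=q\) at \(\xi\). If instead \(p(\xi)\notin\partial\varphi(F)\), then \(X(\xi)\notin F\), and \((u-1_{\interior F})(X)\,q\ge0\) by Step~(iii). Thus~\eqref{eq:second} yields
\[
\int(u-1_{\interior F})(X)\,q\dd\xi\ge0 .
\]
We combine this with~\eqref{eq:balance-limit} and with~\eqref{eq:div} for \(\zeta=u-\zeta_s\). Letting \(s\to0\),
\[
-\int\nabla u\cdot Z\ge\lim_{s\to0}\Bigl(-\int\nabla\zeta_s\cdot Z\Bigr)=\lim_{s\to0}\frac1s\int_{\{-s<\psi<0\}}|Z|\,|\nabla\psi|=\Per(F).
\]
The last equality uses the coarea formula, the continuity of the perimeter on convex bodies, and \(|Z|^2=1+2\psi/R(\nabla\varphi)^2\). Together with~\eqref{eq:upper}, this proves~\eqref{eq:per-F}.
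\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
By compactness in \(BV\), some set \(E\subset L\) attains \(J(v;L)\). Let \(u_k\) be a mollification of \(1_E\) at scale \(1/k\). Apply Lemma~\ref{lem:replace} to \(u_k\), with \(\Lambda=k\) and \(A=L+\frac1kB\). We obtain convex bodies \(F_k\) of volume \(v\) with
\[
\limsup_{k\to\infty}\Per(F_k)\le\Per(E),\qquad\int_{F_k}\dist(x,L)\dd x\to0 .
\]
Since \(\inr(F_k)\ge v/\Per(F_k)\) and the volume is fixed, the diameters of the \(F_k\) are bounded. By the second limit, the \(F_k\) stay in a bounded set. A subsequence then converges to a convex body \(F\subset L\) with \(|F|=v\) and \(\Per(F)\le\Per(E)\).
\end{proof}

\end{document}
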